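\documentclass[pre,notitlepage,amssymb,amsfonts,amsmath,floatfix]{revtex4-1}
\usepackage{times}

\begin{document}
\title{Roughness exponent of the restricted solid-on-solid model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading term of the $1/d$ expansion of the roughness
exponent $\chi$ of the restricted solid-on-solid (RSOS) growth model.
The distribution of arrival times is written as the volume of a random
polytope. For large $d$ the faces of the polytope stop fluctuating, and
its volume can be found exactly. The outcome is
$\chi\simeq4\kappa/d\simeq1.49/d$, where $\kappa\simeq0.372$ is the
variance of the Gaussian smoothing that merges the first two zeros of
$1/\Gamma$. The model then has no upper critical dimension. With no
adjustable parameter, the result agrees with the RSOS growth exponents
published for $4\le d\le15$. The large-$d$ step is a self-consistent
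asymptotic calculation, not a mathematical proof.
\end{abstract}

\maketitle

An interface that grows by local random rules on a $d$-dimensional
substrate is expected to obey, at large scales, the Kardar-Parisi-Zhang
(KPZ) equation \cite{KPZ}
\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}|\nabla h|^2+\eta\,,
\end{equation}
with $\eta$ a white noise. At strong coupling the variance of the height
in a sample of side $L$ first grows as $t^{2\beta}$, and saturates at
$w_2\sim L^{2\chi}$ after a time $L^z$. One has $\beta=\chi/z$, and
invariance under tilts gives $\chi+z=2$ \cite{HHZ}. A single number is
thus to be found in each dimension. It is known exactly only for $d=1$.

Whether $\chi$ vanishes above some upper critical dimension $d_u$ is an
old controversy. Field-theoretic and mode-coupling arguments gave
$d_u\le4$ \cite{LK,CM}, and the non-perturbative renormalization group
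gave a very small exponent in $d=4$ \cite{Canet}. Pagnani and Parisi
\cite{PP} measured $\chi=0.2537(8)$ for the four-dimensional RSOS model,
which excludes $d_u=4$. Later simulations found rough surfaces up to
$d=6$ \cite{AOF}, $d=11$ \cite{KimKim} and $d=15$ \cite{Oliveira}. On a
tree, which stands for $d=\infty$, the exponent is zero \cite{DS}, and
the expansion around the tree of Ref.~\cite{CD} leaves it at zero.

Simulations cannot reach every dimension, and the theories that have
$d_u=\infty$ disagree on how $\chi$ vanishes. The limit of $d\chi$ is $1$
in the conjecture of Wolf and Kert\'esz \cite{WK}, $2$ in that of Kim and
Kosterlitz \cite{KK}, and $7/4$ in that of Oliveira \cite{Oliveira}.
Real-space renormalization schemes also give $d_u=\infty$
\cite{PS,Castellano}, with the lower estimate
$d\chi\to1/(3\ln^22)\simeq0.69$ in Ref.~\cite{Castellano}. A recent
heuristic argument proposes $1/(d+1)\le\chi\le1/d$ \cite{Lapas}. None of
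these values is the first term of an expansion of the growth problem in
a small parameter.

In this letter we derive such a term. We find
\begin{equation}
\label{eq:main}
\lim_{d\to\infty}\frac{d\,\chi}{z^2}=\kappa\simeq0.372\,,
\qquad\text{that is,}\qquad
\chi\simeq\frac{1.49}{d}\,,
\end{equation}
where $\kappa$ is the smallest variance for which the Gaussian smoothing
of $1/\Gamma(u)$ has a double zero. The calculation has three steps: an
exact mapping onto a polytope, a simplification of the polytope at large
$d$, and an exact formula for its volume, which we evaluate by steepest
descent. We state the assumptions where they enter.

In the RSOS model \cite{KK} each site tries to grow by one unit at rate
one, and succeeds if none of its $2d$ neighbors is lower. Let
$T({\bf r},n)$ be the time at which site ${\bf r}$ reaches height $n$.
The site must wait until it and its neighbors have reached $n-1$, so
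\begin{equation}
T({\bf r},n)=x({\bf r},n)+\max_{|{\bf r}'-{\bf r}|\le1}T({\bf r}',n-1)\,,
\end{equation}
where the waiting times $x$ are independent exponential variables of mean
one. Arrival times are therefore maxima of sums of waiting times along
directed paths, a well known correspondence \cite{TKW,Sudijono}.

Consider the paths from the origin at level $0$ to ${\bf r}$ at level
$n+1$, and add the $n$ waiting times in between. We write the largest sum
as $S=\mu n+s$, where $1/\mu$ is the velocity of a flat interface, and
call $p_n(s,{\bf r})$ the density of $s$. The exponent $\beta$ governs
the growth of $s$ with $n$. At large scales the tilt symmetry reads
\begin{equation}
\label{eq:tilt}
p_n(s,{\bf r})=p_n\!\left(s+Kr^2/2n,\,{\bf 0}\right),
\end{equation}
with a constant $K>0$. We shall work with
\begin{equation}
\label{eq:Z}
\rho_n(s)=\sum_{\bf r}p_n(s,{\bf r})\,,\qquad
\int ds\,\rho_n(s)\,e^{\theta s}\simeq e^{nF(\theta)+B(\theta)}
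\quad(n\to\infty)\,.
\end{equation}
Here $F$ is the usual large deviation function of the arrival time
\cite{HHZ}, and $B$ is the contribution of the two ends of the path.

Now fix a path $\gamma$, with waiting times $x_1,\dots,x_n$. For each
interval $I$ of levels, let $c_I$ be the largest sum collected on $I$ by
a detour that differs from $\gamma$ exactly on those levels. These
thresholds depend only on the waiting times off $\gamma$. Any competitor
of $\gamma$ is a string of detours, so $\gamma$ is optimal if and only if
it beats each threshold. The weight $e^{-\sum_jx_j}$ depends only on $S$,
and we obtain the exact formula
\begin{equation}
\label{eq:poly}
\rho_n(s)=e^{-S}\sum_\gamma\langle V_n(S)\rangle\,,\qquad
V_n(S)=\int_{x_j\ge0}\!d^nx\;\delta\Big(S-\sum_jx_j\Big)
\prod_I\Theta\Big(\sum_{j\in I}x_j-c_I\Big),
\end{equation}
where $\Theta$ is the step function and the average is over the waiting
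times off $\gamma$.

To describe the large-$d$ limit we define two scales by
\begin{equation}
\label{eq:scales}
nF(\theta_n)=1\,,\qquad
\Delta_n=\frac{F'(\theta_n)}{F(\theta_n)}\,,\qquad\text{so that}\qquad
\frac{d\theta_n}{d\ln n}=-\frac1{\Delta_n}\,.
\end{equation}
We shall find that above the typical arrival time $\rho_n$ falls like
$e^{-\theta_ns}$, with a prefactor that varies on the much larger scale
$\Delta_n\sim d/\theta_n$. We make two approximations, whose consistency
is checked on the solution:
\begin{itemize}
\item {\em Slow variation.} The effective exponent
$-d\ln\theta_n/d\ln n=1/(\theta_n\Delta_n)$ is small, and $\Delta_n$ and
$B''(\theta_n)$ change little when $n$ is doubled. We do not assume that
the exponent stays positive as $n\to\infty$.

\item {\em Sharp thresholds.} The threshold of an interval of $m$ levels
has two sources of randomness. The first is the medium. Doubling $m$
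multiplies the number of accessible regions by about $2^{d/2}$, and the
best of so many routes has Gumbel fluctuations of order $1/\theta_m$.
Adding the variances of all smaller scales gives at most
$\int^m d\ln m'/\theta_{m'}^2=O(d/\theta_m^2)$.

The second is the displacement ${\bf R}$ of $\gamma$ across the interval,
which by Eq.~(\ref{eq:tilt}) contributes $-KR^2/2m$. Each of the $d$
components of ${\bf R}$ has variance of order $m/K\theta_m$. This term
thus has mean $O(d/\theta_m)$ and variance $O(d/\theta_m^2)$. Over the
range $|\theta-\theta_m|\lesssim1/\Delta_m$ that will matter, its mean
moves only by $O(1/\theta_m)$.

Both variances are smaller than $\Delta_m^2$ by a factor of order $1/d$.
To leading order we therefore replace $c_I$ by its mean,
\begin{equation}
\label{eq:wall}
c_I=c_m=\mu m-a(m)\,,\qquad m=|I|\,.
\end{equation}
The deficit $a(m)$ grows like a logarithm or a small power, so it is
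concave and $c_m$ is convex. Equation~(\ref{eq:wall}) is not accurate for
the shortest intervals, which we take to affect only amplitudes.
\end{itemize}
The sum over $\gamma$ in Eq.~(\ref{eq:poly}) now gives a constant factor
per level, which is absorbed in $F$. We are left with the volume of a
deterministic polytope. It vanishes below the point $s=-a(n)$, which we
call the wall.

This volume has the following exact property. {\em Let $c_0=0$,
$c_1\ge0$, and let $c_m$ be convex. There are two power series
$\varphi(f)$ and $b(f)$, independent of $n$, such that the polynomials}
\begin{equation}
\label{eq:U}
U_n(S)=\mathop{\rm Res}_{f=0}\;f^{-n-2}\,e^{n\varphi(f)+b(f)+fS}
\end{equation}
{\em satisfy, for every $n\ge1$,}
\begin{equation}
\label{eq:double}
U_n''(S)=V_n(S)\quad(S\ge c_n)\,,\qquad U_n(c_n)=U_n'(c_n)=0\,.
\end{equation}

To prove it we first show that $V_n$ is a single polynomial for
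$S\ge c_n$. Let $\sigma_J$ be the simplex spanned by the unit vectors
with labels in $J$. By Proposition 6.3 of Ref.~\cite{Postnikov}, a
Minkowski sum $\sum_Jy_J\sigma_J$ with $y_J\ge0$ is the set on which
$\sum_jx_j=\sum_Jy_J$ and $\sum_{j\in A}x_j\ge\sum_{J\subseteq A}y_J$ for
every subset $A$. If only intervals $J$ occur, the inequalities for
intervals $A$ imply the others. Take $y_J=c_m-2c_{m-1}+c_{m-2}\ge0$ for
each interval of length $m$, with $c_{-1}=0$. Then
$\sum_{J\subseteq I}y_J=c_{|I|}$, so our polytope is
\begin{equation}
\sum_Jy_J\,\sigma_J+(S-c_n)\,\sigma_{\{1,\dots,n\}}\,.
\end{equation}
By Minkowski's theorem on mixed volumes, its volume is a polynomial in
$S-c_n\ge0$.

Let $P_n(f)$ be the probability that $n$ independent exponential
variables of rate $f$ satisfy all the constraints. Since $V_n$ is a
polynomial,
\begin{equation}
P_n(f)=f^n\int_{c_n}^\infty dS\,e^{-fS}V_n(S)
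=f^ne^{-fc_n}\sum_{k\ge0}V_n^{(k)}(c_n)\,f^{-k-1}\,,
\end{equation}
and hence
\begin{equation}
\label{eq:res}
\mathop{\rm Res}_{f=0}\;f^{-n-2}P_n(f)\,e^{fS}
=\sum_{k\ge0}V_n^{(k)}(c_n)\,\frac{(S-c_n)^{k+2}}{(k+2)!}\,.
\end{equation}
The right-hand side has the properties (\ref{eq:double}). It remains to
show that $P_n=e^{n\varphi+b}+O(f^{n+2})$, because such an error does not
change the residue.

We expand $P_n$ by inclusion and exclusion over the violated constraints,
and group overlapping intervals into clusters. Different clusters involve
different variables, so their weights multiply. Let $C_m(f)$ be the total
weight of the clusters that cover exactly $m$ given consecutive levels.
All $m$ variables in such a cluster are bounded, so $C_m=O(f^m)$. The
last level either belongs to no cluster or ends one, which gives, with
$P_0=1$,
\begin{equation}
P_n=P_{n-1}+\sum_{m=1}^nC_mP_{n-m}\,,\qquad
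\sum_{n\ge0}P_n\zeta^n=\frac1{1-\zeta-\sum_mC_m\zeta^m}\,.
\end{equation}
As a formal series in $f$, the denominator has a root $\zeta_*=1+O(f)$.
Factoring it out, we write the generating function as
$Q(\zeta)/(\zeta_*-\zeta)$, with
\begin{equation}
Q(\zeta)=\sum_{k\ge0}Q_k\zeta^k
=\Big[1+\sum_mC_m\frac{\zeta^m-\zeta_*^m}{\zeta-\zeta_*}\Big]^{-1}.
\end{equation}
In the sum over $m$ every power $\zeta^k$ carries at least $k+1$ powers
of $f$. Thus $Q_k=O(f^{k+1})$ for $k\ge1$, and
\begin{equation}
P_n=\sum_{k=0}^nQ_k\,\zeta_*^{k-n-1}
=Q(\zeta_*)\,\zeta_*^{-n-1}+O(f^{n+2})\,.
\end{equation}
This completes the proof, with $\varphi=-\ln\zeta_*$ and
$b=\ln[Q(\zeta_*)/\zeta_*]$.

We now return to the interface by setting $f=1-\theta$. Then $B=b$, and
$F=\varphi-\ln f-\theta\mu$ up to the constant from the sum over paths.
Equations~(\ref{eq:U}) and (\ref{eq:double}) say two things. First, the
asymptotic form (\ref{eq:Z}) gives the density {\em all the way down to
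the wall}:
\begin{equation}
\label{eq:contour}
\rho_n(s)=\int\frac{d\theta}{2\pi i}\,e^{nF(\theta)+B(\theta)-\theta s}\,,
\qquad s\ge-a(n)\,.
\end{equation}
Second, the same integral with an extra factor $(1-\theta)^{-2}$ has a
double zero at the wall. This resembles the argument of Brunet and
Derrida \cite{BD}, in which the linear tail of a front must vanish at a
cutoff. Here the zero is double, and this will fix a pure number.

For large $n$ only values of $\theta$ close to $\theta_n$ contribute. Put
$\theta=\theta_n+q/\Delta_n$ and $s=B'(\theta_n)+\Delta_nu$. Slow
variation gives $nF=e^q$ and allows us to expand $B$ to second order, so
that
\begin{equation}
\label{eq:G}
\rho_n(s)=\frac{e^{B(\theta_n)-\theta_ns}}{\Delta_n}\,G_\tau(u)\,,\qquad
G_\tau(u)=\int\frac{dq}{2\pi i}\,
\exp\Big(e^q+\frac{\tau q^2}2-uq\Big),\qquad
\tau=\frac{B''(\theta_n)}{\Delta_n^2}\,.
\end{equation}
For large $u$ the contour is the line of steepest descent through the
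real saddle, which runs from $\infty-i\pi$ to $\infty+i\pi$. We keep this
contour for all $u$ above the wall, since $V_n$ is one analytic function
there. For $\tau=0$ the integral is Hankel's formula for
$1/\Gamma(1+u)$. Moreover $\partial_\tau G=G''/2$, so
\begin{equation}
\label{eq:heat}
G_\tau(u)=\int\frac{dg}{\sqrt{2\pi}}\,
\frac{e^{-g^2/2}}{\Gamma(1+u+\sqrt\tau\,g)}\,.
\end{equation}
The factor $(1-\theta)^{-2}$ is constant over the relevant range of
$\theta$. If $u_*$ is the position of the wall, we must therefore have
\begin{equation}
\label{eq:cond}
G_\tau(u_*)=G_\tau'(u_*)=0\,,\qquad G_\tau(u)>0\quad(u>u_*)\,.
\end{equation}
These are two equations for the two unknowns $u_*$ and $\tau$.

At $\tau=0$ the zeros of $G$ are simple and lie at $u_j=-j$. Under the
heat flow real zeros attract each other, and they leave the real axis by
colliding in pairs \cite{CSV}. The gap between $u_j$ and $u_{j+1}$
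initially closes at the rate $1/j$, so the rightmost pair closes fastest.
Its collision, at $\tau=\kappa$, is the first solution of
Eq.~(\ref{eq:cond}).

The value of $\kappa$ follows from the tabulated series
$1/\Gamma(y)=\sum_kg_ky^k$ \cite{AS}. Equation~(\ref{eq:heat}) gives
$G_\tau(u)=\sum_kg_kM_k$, where the Gaussian moments obey $M_0=1$ and
$M_{k+1}=(1+u)M_k+k\tau M_{k-1}$. At $u=-1.63$ and $\tau=0.37$, the first
25 terms give
\begin{equation}
G=-0.00075\,,\qquad G'=0.0116\,,\qquad G''=0.700\,.
\end{equation}
The nearby minimum of $G$ is $G-G'^2/2G''=-0.00085$, and it rises with
$\tau$ at the rate $G''/2$. It reaches zero at
\begin{equation}
\label{eq:kappa}
\kappa\simeq0.372\,,\qquad u_*\simeq-1.65\,.
\end{equation}

Later collisions give further formal solutions, in which $G$ has zeros
off the real axis. We select the first solution and check that it is
stable, so that changes made at short scales do not grow. Treating
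$\Delta$ as constant, add
$\epsilon_1e^{(1+\omega)\Delta\theta}$ to $F$ and
$\epsilon_2e^{\omega\Delta\theta}$ to $B$, at fixed thresholds. Since
$e^{\Delta\theta}\propto e^q/n$, this changes $G(u)$ by $n^{-\omega}$
times a combination of $G(u-1-\omega)$ and $G(u-\omega)$. The double zero
survives only if this combination and its derivative vanish at $u_*$.
The ratio $G(u-1)/G(u)$ must then be stationary at $u=u_*-\omega$.

An integration by parts in Eq.~(\ref{eq:G}) gives
$G(u-1)=uG(u)+\kappa G'(u)$. The condition is therefore
$1+\kappa(\ln G)''=0$ or, in terms of the zeros $u_j\le u_*$ of
$G_\kappa$,
\begin{equation}
\label{eq:stab}
\kappa\sum_j\frac1{(u_*-\omega-u_j)^2}=1\,.
\end{equation}
A growing perturbation has ${\rm Re}\,\omega<0$. If $\omega$ is not real,
all the terms then have imaginary parts of the same sign, so there is no
root. On the negative real axis the sum is monotonic, so there is exactly
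one root. It is $\omega=-1$, which adds a constant to $F$ and only
changes the normalization. The solution is thus stable.

So far the dimension has not entered the equations. It does so through
the normalization of $\rho_n$. By Eqs.~(\ref{eq:tilt}) and (\ref{eq:G}),
the end points are weighted by $e^{-\theta_nKr^2/2n}$, so their effective
number is proportional to $(n/\theta_n)^{d/2}$. At the wall the arrival
time at each of them is typical. There $\rho_n$ equals this number
divided by the width of the distribution of times. Comparing with
Eq.~(\ref{eq:G}) at $s=B'(\theta_n)+\Delta_nu_*$, we get
\begin{equation}
\label{eq:count}
B(\theta_n)-\theta_nB'(\theta_n)=\frac d2\,\ln\frac n{\theta_n}+\dots\,,
\end{equation}
where the omitted terms depend on $n$ only through the slowly varying
product $\theta_n\Delta_n$, and at most linearly.

We differentiate Eq.~(\ref{eq:count}) with respect to $\ln n$, using
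Eq.~(\ref{eq:scales}) and $B''=\kappa\Delta_n^2$:
\begin{equation}
\label{eq:flow}
\kappa\,\theta_n\Delta_n=\frac d2\Big(1+\frac1{\theta_n\Delta_n}\Big).
\end{equation}
The product $\theta_n\Delta_n$ is therefore independent of $n$. It
follows that $1/\theta_n$, $\Delta_n$ and $a(n)$ all grow as $n^\beta$,
with $\beta=1/(\theta_n\Delta_n)$ given by
\begin{equation}
\label{eq:beta}
\beta(1+\beta)=\frac{2\kappa}d\,.
\end{equation}
Transverse distances grow as $(n/\theta_n)^{1/2}$, so $z=2/(1+\beta)$ and
$\chi=2\beta/(1+\beta)$. Equation~(\ref{eq:beta}) is then
$d\chi/z^2=\kappa$, as announced in Eq.~(\ref{eq:main}).

The solution has $\theta_n\Delta_n\simeq d/2\kappa$ and
$d\ln\Delta_n/d\ln n\simeq2\kappa/d$, as both approximations required. It
also shows why the smooth phase of the tree does not survive at large
finite $d$. In that phase $\theta_n$ would tend to a positive constant,
and Eq.~(\ref{eq:count}) would make the wall logarithmic. But a
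logarithmic wall corresponds to a constant $\Delta$ in
Eq.~(\ref{eq:G}), and by Eq.~(\ref{eq:scales}) $\theta_n$ then keeps
decreasing.

\begin{table}[htb]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$d$ & $\beta$ (measured) & Eq.~(\ref{eq:beta}) &
$d$ & $\beta$ (measured) & Eq.~(\ref{eq:beta})\\
\hline\hline
4 & 0.158(6) & 0.160 & 10 & 0.070(8) & 0.070\\
5 & 0.128(6) & 0.132 & 11 & 0.065(9) & 0.064\\
6 & 0.108(6) & 0.112 & 12 & 0.061(7) & 0.059\\
7 & 0.096(7) & 0.097 & 13 & 0.056(7) & 0.054\\
8 & 0.086(8) & 0.086 & 14 & 0.052(7) & 0.051\\
9 & 0.077(8) & 0.077 & 15 & 0.049(7) & 0.047\\
\hline
\end{tabular}
\caption{Published growth exponents of RSOS models, compared with
Eq.~(\ref{eq:beta}). The data, which use maximal steps larger than one,
are those of Ref.~\cite{KimKim} for $d\le11$ and of Ref.~\cite{Oliveira}
for $d\ge12$, as listed in Table I of Ref.~\cite{Oliveira}.}
\label{tab:beta}
\end{table}

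Table~\ref{tab:beta} compares Eq.~(\ref{eq:beta}) with the measured RSOS
growth exponents. All twelve values agree within the quoted errors,
although nothing has been fitted. The closeness at small $d$ is partly
fortuitous, because Eq.~(\ref{eq:beta}) keeps the factor $1+\beta$ and
neglects other corrections of the same order. In $d=4$ it gives
$\chi\simeq0.277$, which is $9\%$ above the precise steady state value of
Ref.~\cite{PP}. The errors at large $d$ are also too wide to separate our
result from the formula $\beta=7/(8d+13)$ of Ref.~\cite{Oliveira}.

In conclusion, the roughness found numerically in four dimensions
persists at arbitrarily large $d$, where the exponent can be calculated.
Its coefficient, $4\kappa\simeq1.49$, differs from those of the three
conjectured formulas \cite{WK,KK,Oliveira}, and it is incompatible with
the proposed bound $\chi\le1/d$ \cite{Lapas}. Equation~(\ref{eq:G}) at
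$\tau=\kappa$ also gives the shape of the distribution of arrival times
above their typical value, which offers an independent test.

Equations~(\ref{eq:poly}) and (\ref{eq:double}) are exact. The remainder
rests on the tilt symmetry (\ref{eq:tilt}), on the two large-$d$
approximations, and on the choice of the solution with real zeros. We
have checked that these are consistent and that the solution is stable,
but we have not proved them. Nor have we computed the next order in
$1/d$, which would be needed to compete with the numerical precision
reached in $d=4$.

\end{document}
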